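\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Dilations and Distinct Products]
{Dilations and Distinct Products in Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\ldots,a_k,b_1,\ldots,b_k$ lie in a finite abelian group, the
$a_i$ being distinct. Feng, Sun and Xiang proved that the $b_i$ can be
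reordered to make the products $a_ib_i$ distinct, if one of the two
sequences lies in a subgroup whose order has least prime divisor above
$k$ and all other prime divisors above $k!$. We prove this theorem from
scratch in about a page, using only a cancellation of signs and the
congruence $(x+y)^q\equiv x^q+y^q\pmod q$ for primes $q$. As a
supplement, we use the same idea to shorten Hao and Ning's recent proof
of the Dasgupta--K\'arolyi--Serra--Szegedy conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial finite abelian group, written multiplicatively
with identity $e$, and write $p(G)$ for the least prime dividing $|G|$.
Throughout, $a_1,\ldots,a_k\in G$ are distinct, $b_1,\ldots,b_k\in G$
are arbitrary, and
$$A=\{a_1,\ldots,a_k\},\qquad B=\{b_1,\ldots,b_k\}.$$
Call a permutation $\pi\in S_k$ {\it admissible} if no two of the
products $a_1b_{\pi(1)},\ldots,a_kb_{\pi(k)}$ coincide.

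The case $k=|G|$ was settled in 1952 by M. Hall, Jr. \cite{hall}: an
admissible permutation exists exactly when $b_1\cdots b_k=e$. In 1999,
H. S. Snevily \cite{snevily} conjectured that one exists whenever $|G|$
is odd and the $b_i$ are distinct. This was proved by N. Alon
\cite{alon} for groups of prime order, by S. Dasgupta, G. K\'arolyi,
O. Serra and B. Szegedy \cite{das} for cyclic groups, and by
B. Arsovski \cite{ars} in general (see also \cite{hkk}). For sequences
with repetitions, the following was predicted in \cite{das}.

\begin{Conjecture}[The DKSS Conjecture]\label{dkss}
If $k<p(G)$, then an admissible permutation exists.
\end{Conjecture}

Groups of prime order were treated in \cite{alon}, and cyclic and
elementary abelian $p$-groups in \cite{das}. W. D. Gao and D. J. Wang
\cite{gao} brought group rings to the problem and handled abelian
$p$-groups with $k<\sqrt{2p}$. T. Feng, Z.-W. Sun and Q. Xiang
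\cite{fsx} then covered all abelian $p$-groups, and more, by means of
the following notion.

\begin{Definition}
An integer $n>1$ with least prime divisor $p$ is {\it $k$-large} if
$p>k$ and every prime $q\ne p$ dividing $n$ satisfies $q>k!$.
\end{Definition}

Our purpose is to give a simple proof of their main theorem.

\begin{Theorem}[Feng--Sun--Xiang {\cite[Theorem 1.6]{fsx}}]\label{main}
Let $H$ be a subgroup of $G$ of $k$-large order. If $A\subseteq H$ or
$B\subseteq H$, then an admissible permutation exists.
\end{Theorem}

The proof in \cite{fsx} uses skew derivations of an exterior algebra to
reduce the problem to finding characters $\chi_1,\ldots,\chi_k$ with
\begin{equation}\label{detper}
\det(\chi_i(a_j))_{1\le i,j\le k}\cdot
\per(\chi_i(b_j))_{1\le i,j\le k}\ne0.
\end{equation}
The determinant is handled by the orthogonality relations, and the
permanent by a quoted theorem on the lengths of vanishing sums of roots
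of unity \cite[Lemma 3.3]{fsx}. The case $A\subseteq H$ needs a further
argument with Sylow subgroups.

We keep from \cite{fsx} the idea of multiplying an alternating sum in
the $a_i$ by a symmetric sum in the $b_i$, but we form the product over
the integers and need none of these tools. If there is no admissible
permutation, the product is zero. It is then still zero modulo the
least prime divisor $p$ of $|H|$ after the {\it dilation}
$b_i\mapsto b_i^N$, where $N$ is a high power of $|H|$. But one
coefficient of the dilated product is the order of a subgroup of $S_k$,
which $p$ cannot divide. This treats $A\subseteq H$ and $B\subseteq H$
at once.

The dilation step is borrowed from the theory of tilings. It goes back
at least to R. Tijdeman \cite{tij}, and we follow the argument of
J. Kari and M. Szabados \cite[Lemma 2]{ks}. We know of no earlier use
of it for the present problem.

Two papers of 2026 go beyond \cite{fsx}. Z.-W. Sun and L. Zhao
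\cite{sz} extended the $p$-group case to nonabelian $p$-groups. (We know
their work only from the account in \cite{hn}, and claim no novelty for
our argument when $G$ is a $p$-group.) Y. Hao and B. Ning \cite{hn}
obtained the following result.

\begin{Theorem}[Hao--Ning {\cite[Theorem 1.2]{hn}}]\label{full}
Conjecture \ref{dkss} holds.
\end{Theorem}

Their proof builds on that of Theorem \ref{main}, since it quotes from
\cite{fsx} both the criterion \eqref{detper} and the $p$-group case.
Dilation shortens this proof too.

Sections 2 and 3 contain the entire proof of Theorem \ref{main}, and
rely on no quoted result. Section 4 is a supplement in which we prove
Theorem \ref{full}; it plays no part in the proof of
Theorem \ref{main}.

\section{An Auxiliary Proposition Motivated by Tilings}

We work in the commutative ring $\Z[G^k]$ of formal integer combinations
of $k$-tuples from $G$. Tuples are multiplied coordinatewise, and
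congruences are read coefficientwise. For $\mathbf x=(x_1,\ldots,x_k)$
and $\sigma\in S_k$, write
$\mathbf x_\sigma=(x_{\sigma(1)},\ldots,x_{\sigma(k)})$. With
$\ba=(a_1,\ldots,a_k)$ and $\bb=(b_1,\ldots,b_k)$, put
$$D=\sum_{\sigma\in S_k}\sgn(\sigma)\,\ba_\sigma
\qquad\text{and}\qquad
P_m=\sum_{\tau\in S_k}\bb_\tau^{\,m}\quad(m=1,2,\ldots).$$

The next lemma is the integer form of \cite[Proposition 2.2]{fsx}.

\begin{Lemma}\label{sign}
If no permutation is admissible, then $DP_1=0$.
\end{Lemma}

\begin{proof}
The substitution $\tau=\pi\sigma$ gives
$$DP_1=\sum_{\pi\in S_k}\sum_{\sigma\in S_k}
\sgn(\sigma)\,(\ba\bb_\pi)_\sigma.$$
Each $\ba\bb_\pi$ has two equal coordinates, say the $i$th and $j$th.
In the inner sum, the terms for $\sigma$ and $(i\,j)\sigma$ then cancel.
\end{proof}

\begin{Proposition}\label{dil}
Let $N$ be $k$-large, with least prime divisor $p$. If $DP_1=0$, then
$DP_N\equiv0\pmod p$.
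\end{Proposition}

\begin{proof}
Let $r$ be a power of a prime $q$. Taking $r$th powers is additive
modulo $q$, so $P_m^{\,r}\equiv P_{mr}\pmod q$. Hence
\begin{equation}\label{step}
DP_m=0\quad\Longrightarrow\quad DP_{mr}\equiv0\pmod q.
\end{equation}
Since the $a_i$ are distinct, the coefficients of $D$ are $0$ or
$\pm1$. As $DP_{mr}$ is a sum of $k!$ translates of $D$, its
coefficients have absolute value at most $k!$. So for $q>k!$ the
congruence in \eqref{step} means that $DP_{mr}=0$.

Write $N=np^\alpha$ with $p\nmid n$. Starting from $DP_1=0$ and
inserting the prime factors of $n$ one at a time, we reach $DP_n=0$.
Now apply \eqref{step} with $m=n$ and $r=p^\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The number $N=|H|^{|G|}$ is $k$-large; let $p>k$ be its least prime
divisor. We compute the coefficient of $\ba\bb^N$ in $DP_N$.

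Suppose that $\ba_\sigma\bb_\tau^N=\ba\bb^N$. For each $i$ we have
$$a_{\sigma(i)}a_i^{-1}=z^N,\qquad\text{where }z=b_ib_{\tau(i)}^{-1}.$$
By hypothesis one of the two sides lies in $H$, so $z^{N|H|}=e$. Thus
the order of $z$ divides a power of $|H|$. Being at most $|G|$, it
divides $N$. Therefore $a_{\sigma(i)}=a_i$ for all $i$, and $\sigma$ is
the identity.

The coefficient is consequently the order of the subgroup
$\{\tau\in S_k:\bb_\tau^N=\bb^N\}$. This divides $k!$, so it is not a
multiple of $p$. By Proposition \ref{dil} we have $DP_1\ne0$, and by
Lemma \ref{sign} some permutation is admissible.
\end{proof}

\begin{Remark}
Let $M$ be the number of distinct tuples $\bb_\tau$, and sum over these
$M$ tuples only in the definition of $P_m$. This divides every $P_m$ by
$k!/M$. The bound $k!$ in the proof of Proposition \ref{dil} becomes
$M$, and the coefficient just computed becomes a divisor of $M$. So
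Theorem \ref{main} holds, even for $k\ge p$, as soon as the least prime
divisor $p$ of $|H|$ does not divide $M$ and the others exceed $M$.
\end{Remark}

\section{Proof of Theorem \ref{full}}

From Hao and Ning \cite{hn} we take the induction that removes one
$a_i$ and one $b_j$, the use of an uncertainty principle, and the choice
of small fibres. The new ingredient is a random dilation, which removes
the need for their Claims 2 and 4.

In this section every prime divisor of $|G|$ exceeds $k$. Let
$K\subset\mathbb C$ be the field of algebraic numbers. Characters are
extended linearly to group algebras; recall that only the zero element
is annihilated by all characters. We use T. Tao's uncertainty principle
\cite[Theorem 1.1]{tao}: {\it if $|G|$ is prime and
$0\ne f\in\mathbb C[G]$, then $\chi(f)=0$ for at most $|\supp f|-1$
characters $\chi$ of $G$.}

For $X,Y\subseteq G$, call $(x,y)\in X\times Y$ {\it regular} for
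$(X,Y)$ if $fg\ne0$ whenever $f,g\in K[G]$ satisfy
$$x\in\supp f\subseteq X\qquad\text{and}\qquad y\in\supp g\subseteq Y.$$
This notion is symmetric in $X$ and $Y$, and is preserved by translating
either set. We write $X/L$ for the image of $X$ in a quotient $G/L$.

\begin{Lemma}\label{crit}
Each of the following conditions makes $(x,y)\in X\times Y$ regular for
$(X,Y)$.

{\rm (i)} For some subgroup $L$, the pair $(x,y)$ is regular for
$(X\cap xL,Y\cap yL)$, and $(xL,yL)$ is regular for $(X/L,Y/L)$.

{\rm (ii)} $|X|+|Y|\le k+1$.

{\rm (iii)} For some $n$ coprime to $|G|$, the only solution
$(u,v)\in X\times Y$ of $uv^n=xy^n$ is $(x,y)$.
\end{Lemma}

\begin{proof}
Let $f$ and $g$ be as in the definition.

(i) Let $f_0$ and $g_0$ be the parts of $f$ and $g$ supported on $xL$
and $yL$. Since $f_0g_0\ne0$, some character $\chi$ of $G$ has
$\chi(f_0)\chi(g_0)\ne0$. Apply the algebra homomorphism
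$K[G]\to K[G/L]$ that sends $z\in G$ to $\chi(z)\,zL$. The image of $f$
has coefficient $\chi(f_0)$ at $xL$, and that of $g$ has coefficient
$\chi(g_0)$ at $yL$. So the product of the images is nonzero.

(ii) By (i) and induction on $|G|$, we may assume that $|G|$ is prime.
By Tao's theorem at most $|X|+|Y|-2<|G|$ characters annihilate $f$ or
$g$, so $fg\ne0$.

(iii) Let $\theta$ be an automorphism of $K$ that raises the $|G|$th
roots of unity to the $n$th power. Write $g=\sum_v c_vv$ and put
$g'=\sum_v\theta(c_v)v^n$. The coefficient of $xy^n$ in $fg'$ is
nonzero, so $\chi(f)\chi(g')\ne0$ for some character $\chi$. As
$\chi(g')=\theta(\chi(g))$, we get $\chi(fg)\ne0$.
\end{proof}

\begin{Lemma}\label{pair}
Let $X,Y\subseteq G$ have at most $k$ elements each. If neither lies in
a coset of a Sylow subgroup of $G$, then $(X,Y)$ has a regular pair.
\end{Lemma}

\begin{proof}
Consider a counterexample with $|G|$ minimal.

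\smallskip
{\it Step} 1: {\it reduction to two primes.}
Let $L$ be any nontrivial Sylow subgroup. Both sets meet at least two
cosets of $L$, so there are $x\in X$ and $y\in Y$ with
$|X\cap xL|\le k/2$ and $|Y\cap yL|\le k/2$. Since $(x,y)$ is not
regular, Lemma \ref{crit}(i),(ii) forces
\begin{equation}\label{many}
|X/L|+|Y/L|>k.
\end{equation}
It follows that for all $x\in X$ and $y\in Y$,
$$|X\cap xL|+|Y\cap yL|\le(k+1-|X/L|)+(k+1-|Y/L|)\le k+1.$$
So a regular pair for $(X/L,Y/L)$ would lift to one for $(X,Y)$, again
by Lemma \ref{crit}(i),(ii). By minimality, $X/L$ or $Y/L$ lies in a
coset of a Sylow subgroup of $G/L$. Hence $X$ or $Y$ lies in a coset of
$L_1L_2$, where $L_1,L_2$ are the Sylow subgroups for two distinct
prime divisors $p_1,p_2$ of $|G|$. Note that \eqref{many} holds for
both of them.

\smallskip
{\it Step} 2: {\it choice of the pair.}
We claim that, after interchanging $X$ and $Y$ if necessary, there are
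$x\in X$ and $y\in Y$ such that for each $i\in\{1,2\}$,
\begin{equation}\label{thin}
|X\cap xL_i|=1\qquad\text{or}\qquad|Y\cap yL_i|\le2.
\end{equation}
By symmetry, let $|X/L_1|$ be the largest of the four numbers
$|X/L_i|$, $|Y/L_i|$. It exceeds $k/2$ by \eqref{many}, so some
$x\in X$ has $|X\cap xL_1|=1$. If $|Y/L_2|>k/3$, then some $y\in Y$ has
$|Y\cap yL_2|\le2$, and the claim holds. Otherwise \eqref{many} gives
$|X/L_1|\ge|X/L_2|>2k/3$, whence
$$\sum_{u\in X}\left(\frac1{|X\cap uL_1|}+\frac1{|X\cap uL_2|}\right)
=|X/L_1|+|X/L_2|>\frac{4k}3.$$
Some summand exceeds $1+1/3$, so both its denominators are at most $2$.
This gives \eqref{thin} with $X$ and $Y$ interchanged.

\smallskip
{\it Step} 3: {\it a random dilation.}
Choose $n$ uniformly among the units modulo $|G|$. Fix
$u\in X\setminus\{x\}$, and let $d>1$ be the order of $ux^{-1}$. For
$v\in Y$, the event
\begin{equation}\label{coll}
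ux^{-1}=(yv^{-1})^n
\end{equation}
is possible only if $yv^{-1}$ has order $d$, and its probability is then
at most $1/\varphi(d)$, where $\varphi$ is Euler's function. By Step 1
it also requires that $d$ have no prime divisor other than $p_1,p_2$.

If $p_1p_2\mid d$, then $\varphi(d)\ge k^2$, and there are at most $k$
candidates for $v$. If $d$ is a power of $p_i$, then $\varphi(d)\ge k$
and $u\in xL_i$. Any candidate $v$ lies in $yL_i\setminus\{y\}$, so by
\eqref{thin} there is at most one. In both cases, the probability that
\eqref{coll} holds for some $v$ is at most $1/k$.

There are fewer than $k$ choices of $u$. Hence for some $n$ every
solution of \eqref{coll} in $X\times Y$ has $u=x$, and therefore $v=y$.
By Lemma \ref{crit}(iii) the pair $(x,y)$ is regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
By Lemma \ref{sign} it suffices to show that $DP_1\ne0$. We use
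induction on $k$. Translating or renumbering either sequence only
multiplies $DP_1$ by a unit. So if $A$ or $B$ lies in a coset of a Sylow
subgroup, as happens when $k=1$, then $DP_1\ne0$ by Section 3.

Otherwise, by Lemma \ref{pair}, we may assume that $(a_k,b_k)$ is
regular for $(A,B)$. Let $D',P'\in\Z[G^{k-1}]$ be the analogues of
$D,P_1$ for the first $k-1$ terms of the two sequences. By induction,
some character $\chi$ of $G^{k-1}$ has $\chi(D')\chi(P')\ne0$. Let
$f,g$ be the images of $D,P_1$ under the ring homomorphism
$$\Z[G^k]\to K[G],\qquad
(z_1,\ldots,z_k)\mapsto\chi(z_1,\ldots,z_{k-1})\,z_k.$$
Then $f$ is supported in $A$ and has coefficient $\chi(D')$ at $a_k$.
Likewise $g$ is supported in $B$ and has coefficient $\mu\chi(P')$ at
$b_k$, where $\mu=|\{j:b_j=b_k\}|$. Regularity gives $fg\ne0$, and so
$DP_1\ne0$.
\end{proof}

\end{document}
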